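\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Mp}{M_\mathrm{Pl}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{All integrable exponential chiral cosmological models\\ and $R^n$ models with an additional scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two-field chiral cosmological model with an exponential potential and an exponential kinetic function in the spatially flat FLRW metric. We prove that it is integrable in quadratures if and only if the two exponents lie on one of seven straight lines or at one of eighteen isolated points. For all other real exponents, the reduced evolution equations have no Liouvillian first integral and no first integral of the wider Riccati class. It follows that $R^n$ gravity, $n\neq0,1$, with a massless standard or phantom scalar field is integrable exactly for $n=1/3$, $7/6$, $6/5$, $11/9$, and $2$. We give the general solutions for the four values other than $n=2$.
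\end{abstract}

\section{Introduction}

Integrable cosmological models are valuable because all their solutions can be studied analytically~\cite{Fre}. In modified gravity, the search for them often passes through the Einstein frame. There, an $F(R)$ model or an induced gravity model with an additional scalar field becomes a chiral cosmological model, that is, a two-field model with a curved field space.

Ivanov and Vernov~\cite{IV} solved the chiral model with the kinetic function $K\propto\e^{\kappa\phi}$ and a constant potential, and the related $R^2$ model with a massless scalar field. They pointed out that the integrability of $R^n$ gravity with a standard or phantom scalar field was an open question. Their later papers treat the $R^2$ model in the Bianchi I metric~\cite{IVB} and with radiation~\cite{IVR}, and construct integrable multifield models with other potentials~\cite{IVN}. An arbitrary power $n$ leads to the chiral model with the potential $V\propto\e^{\lambda\phi}$.

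Several solvable cases of this model are known. Clifton~\cite{Clifton} integrated $R^n$ gravity with a perfect fluid under either of two relations between $n$ and the equation of state. For a massless scalar field, they give $n=6/5$ and $n=2$. Russo~\cite{Russo} found solutions of the chiral model on two lines in the $(\kappa,\lambda)$ plane; see also Ref.~\cite{Pal}. Equations of the same form, with two exponential terms, have been integrated for special exponents in multidimensional and one-field cosmology~\cite{GM,Fre}. These papers construct examples and do not exclude further ones.

The closest results come from mechanics, since our equations describe the motion in a monomial potential $X^AY^B$ at a fixed energy. Maciejewski, Przybylska, and Tsiganov~\cite{MPT} studied the families of such potentials with linear and quadratic integrals, and gave examples with integrals of higher degree. Combot, Maciejewski, and Przybylska~\cite{CMP} classified the integrable cases with \emph{integer} exponents. They reduced the problem to the Lotka--Volterra system, whose Liouvillian first integrals had been classified by Moulin Ollagnier~\cite{MO}.

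In this paper, we classify the integrable chiral models for all \emph{real} $\kappa$ and $\lambda$, and thereby answer the question of Ref.~\cite{IV}. We do not claim the individual integrals as new. The new result is that the list is complete, and that it stays complete when Liouvillian first integrals are replaced by Riccati ones. The latter class covers, for instance, equations that a rational substitution turns into a Riccati equation solvable in Bessel or hypergeometric functions. The proof does not use the classification of Ref.~\cite{MO} and can be checked by hand.

Section 2 reduces the Friedmann equations to a planar system and fixes the meaning of integrability. The integrable cases are solved in Section 3, and Section 4 proves that there are no others. In Section 5, we return to the Jordan frame. The results are summarized in Section 6.

\section{The chiral cosmological model with exponential functions}

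We consider the action
\begin{equation}\label{SE}
S_E=\int d^4x\sqrt{-g}\left[\frac{\Mp^2}{2}R-\frac12(\nabla\phi)^2-\frac{\varepsilon_\psi}{2}K(\nabla\psi)^2-V\right],
\qquad K=K_0\e^{\kappa\phi},\quad V=V_0\e^{\lambda\phi},
\end{equation}
where $\varepsilon_\psi=\pm1$, $K_0>0$, and $V_0\neq0$. In the spatially flat FLRW metric $ds^2=-a^6d\tau^2+a^2d\vec{x}^{\,2}$, the equation for $\psi$ gives $\dot\psi=C_\psi/K$, where dots denote $d/d\tau$. The remaining equations are
\begin{equation}\label{Fr}
3\Mp^2\frac{\dot a^2}{a^2}-\frac{\dot\phi^2}{2}=\mathcal{U},\qquad
6\Mp^2\frac{d^2\ln a}{d\tau^2}=a\,\partial_a\mathcal{U},\qquad
\ddot\phi=-\partial_\phi\mathcal{U},\qquad
\mathcal{U}=a^6V+\frac{\varepsilon_\psi C_\psi^2}{2K}.
\end{equation}
If $\kappa=0$ or $C_\psi=0$, then $\mathcal U$ depends on one linear combination of $\ln a$ and $\phi$, and the system is solved in quadratures. We assume $\kappa C_\psi\neq0$ and put
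\begin{equation}\label{ab}
\hat\kappa=\frac{\kappa\Mp}{\sqrt6},\qquad \hat\lambda=\frac{\lambda\Mp}{\sqrt6},\qquad
\alpha=-\frac{1+\hat\lambda}{\hat\kappa},\qquad \beta=\frac{1-\hat\lambda}{\hat\kappa}.
\end{equation}
So, $\alpha$ and $\beta$ are arbitrary distinct real numbers. We also use
\begin{equation*}
A=\alpha-1,\qquad B=\beta-1,\qquad \sigma=\alpha+\beta-2,\qquad \rho=\alpha+\beta-2\alpha\beta.
\end{equation*}

In the variables $u=-3\hat\kappa\ln a-\kappa\phi/2$ and $v=3\hat\kappa\ln a-\kappa\phi/2$, Eqs.~(\ref{Fr}) read
\begin{equation}\label{uv}
\dot u\dot v=W,\quad \ddot u=\partial_vW,\quad \ddot v=\partial_uW,\qquad
W=W_1+W_2=c_1\e^{\alpha u+\beta v}+c_2\e^{u+v},
\end{equation}
with $c_1=-\kappa^2V_0/2$ and $c_2=-\varepsilon_\psi\kappa^2C_\psi^2/(4K_0)$. For $\xi=\dot v$, $\eta=\dot u$, and $s=W_1/(\xi\eta)$, we get
\begin{equation}\label{three}
\dot\xi=\xi\eta(1+As),\qquad \dot\eta=\xi\eta(1+Bs),\qquad \dot s=s(1-s)(A\eta+B\xi).
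\end{equation}
Therefore, $r=\eta/\xi$ and $s$ satisfy the planar system
\begin{equation}\label{planar}
\frac{dr}{dv}=P\equiv r\left[1+Bs-r(1+As)\right],\qquad
\frac{ds}{dv}=Q\equiv s(1-s)(Ar+B).
\end{equation}
Once a trajectory of (\ref{planar}) is known, the functions $v$, $u$, $\tau$, and $\psi$ follow by quadratures. The system does not depend on $\varepsilon_\psi$ or on the sign of $V_0$.

The substitutions $u\leftrightarrow v$ and, for $\alpha\beta\neq0$, $(u,v)\to(\alpha u,\beta v)$ preserve the form of Eqs.~(\ref{uv}). They act as
\begin{equation}\label{sym}
\Pi_1:\ (\alpha,\beta,r,s)\to(\beta,\alpha,1/r,s),\qquad
\Pi_2:\ (\alpha,\beta,r,s)\to(1/\alpha,1/\beta,\alpha r/\beta,1-s).
\end{equation}

From now on, $r$ and $s$ are complex. The model is \emph{integrable in quadratures} if system (\ref{planar}) has a nonconstant Liouvillian first integral, that is, one built from rational functions by algebraic operations, integrations, and exponentiations. The model is \emph{Riccati integrable}~\cite{Casale,CC} if there is a nonconstant local analytic first integral $I(r,s)$ whose Schwarzian derivative
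\begin{equation}\label{Schw}
\Omega=\{I,s\}\equiv\frac{I_{sss}}{I_s}-\frac32\left(\frac{I_{ss}}{I_s}\right)^2
\end{equation}
is a rational function of $r$ and $s$. Both properties are invariant under $\Pi_1$ and $\Pi_2$.

Singer's theorem~\cite{Singer} states that a polynomial planar system with a Liouvillian first integral has an integrating factor $\mathcal{R}$ with rational logarithmic derivatives. For $dI=\mathcal{R}(Q\,dr-P\,ds)$, the ratio $I_{ss}/I_s$ is rational, and so is $\Omega$. Hence, integrability in quadratures implies Riccati integrability.

\section{Integrable cases and their general solutions in the Einstein frame}

\subsection{First integrals}

Suppose that a polynomial $J(\xi,\eta,W_1)$, homogeneous with the weights $(1,1,2)$, satisfies
\begin{equation}\label{Darb}
\dot J=(\mu\eta+\nu\xi)J.
\end{equation}
Then $\mathcal{J}=J\e^{-\mu u-\nu v}$ is conserved. Table~\ref{T1} lists such polynomials (compare Refs.~\cite{MPT,CMP}). Each line is verified by differentiation with the help of
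\begin{equation*}
\dot\xi=\xi\eta+AW_1,\qquad \dot\eta=\xi\eta+BW_1,\qquad \dot W_1=(\alpha\eta+\beta\xi)W_1,\qquad W_2=\xi\eta-W_1.
\end{equation*}

\begin{table}[ht]
\centering
\caption{The integrable cases, up to $\Pi_1$ and $\Pi_2$.}\label{T1}
\smallskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
$(\alpha,\beta)$ & $J$ & $(\mu,\nu)$\\
\hline
$(\alpha,-\alpha)$ & $(\xi+\eta)^2-4W_2$ & $(0,0)$\\
$(\alpha,1)$ & $\eta$ & $(0,1)$\\
$(\alpha,2)$ & $\alpha\eta^2-2W_1$ & $(0,2)$\\
$(\alpha,1/2)$ & $\eta^2-W_2$ & $(0,1)$\\
\hline
$(3,6)$ & $8\xi^3(\xi-\eta)-W_1(4\xi^2-8\xi\eta+\eta^2)-2W_1^2$ & $(3,0)$\\
$(3,1/3)$ & $\xi^3\eta-W_1(\xi^2+12\xi\eta-9\eta^2)+12W_1^2$ & $(3,1)$\\
$(3,-3/4)$ & $\xi^3(\xi-\eta)+W_1(13\xi^2-80\xi\eta+64\eta^2)+128W_1^2$ & $(3,0)$\\
$(3,-3/7)$ & $\xi^6+7W_1\xi^3(4\xi-7\eta)+343W_1^2(\xi-\eta)(\xi-7\eta)+4116W_1^3$ & $(6,0)$\\
$(4,-4/5)$ & $\xi^4+5W_1(3\xi^2-30\xi\eta+25\eta^2)+225W_1^2$ & $(4,0)$\\
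\hline
\end{tabular}
\end{table}

Any nonconstant $\mathcal J$ of this form makes the model integrable in quadratures. Indeed, since $\alpha\neq\beta$, the factor $\e^{-\mu u-\nu v}$ is proportional to a product of powers of $W_1=\xi^2rs$ and $W_2=\xi^2r(1-s)$. So, $\mathcal{J}=\xi^w\Phi(r,s)$, where $w$ is a constant and $\Phi$ has rational logarithmic derivatives. If $w=0$, then $\Phi$ is a first integral of (\ref{planar}). Otherwise, the relation $d\ln\Phi/dv=-wr(1+As)$ shows that the form in
\begin{equation}\label{quadr}
I=\int\frac{\Phi^{-1/w}}{rs(1-s)}\left(Q\,dr-P\,ds\right)
\end{equation}
is closed, and $I$ is a Liouvillian first integral.

The only entry of Table~\ref{T1} that gives a constant $\mathcal J$ is $(\alpha,\beta)=(0,2)$. In this case, $\eta^2/W_1-2u$ is conserved. Exponentiating it, we obtain the integral $\xi\sqrt{r/s}\,(1-s)\e^{-r/(2s)}$, and formula (\ref{quadr}) applies with $w=1$.

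\subsection{Explicit solutions}

The first line of Table~\ref{T1} is the model with $\lambda=0$ solved in Ref.~\cite{IV}. For the next three lines, we introduce $X=\e^u$, $Y=\e^v$, and $dT=XY\,d\tau$. Equations~(\ref{uv}) become
\begin{equation}\label{XY}
X_TY_T=E\equiv c_2+c_1X^AY^B,\qquad X_{TT}=\partial_YE,\qquad Y_{TT}=\partial_XE.
\end{equation}
The first integral determines $X_T$, after which the first of Eqs.~(\ref{XY}) is linear in $Y$ or in $\sqrt{Y}$. For nonconstant $X$, we obtain
\begin{align}
\beta&=1: & X_T&=C_1, & Y&=C_2+\frac{1}{C_1^2}\left(c_2X+c_1\frac{X^\alpha}{\alpha}\right),\label{s1}\\
\beta&=2: & X_T^2&=G\equiv C_1+2c_1\frac{X^\alpha}{\alpha}, & Y&=\sqrt{G}\left(C_2+c_2\int\frac{dX}{G^{3/2}}\right),\label{s2}\\
\beta&=\tfrac12: & YX_T^2&=G\equiv C_1+c_2X, & Y&=G\left(C_2+\frac{c_1}{2}\int\frac{X^{\alpha-1}dX}{G^{3/2}}\right)^2.\label{s3}
\end{align}
Here $C_1$ and $C_2$ are integration constants, and $X^\alpha/\alpha$ stands for $\ln X$ if $\alpha=0$. A constant $X$ is possible only for $\beta=1$ and $X^A=-c_2/c_1$, and then $Y$ is quadratic in $T$.

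\section{The absence of other integrable cases}

Throughout this section, we assume that the model is Riccati integrable, and $\N=\{1,2,\dots\}$. We first obtain arithmetic conditions on $\alpha$ and $\beta$. Then we show that an additional invariant algebraic curve must exist, and find when this is possible.

\subsection{Arithmetic conditions}

Let $\Psi=Q/P$. Differentiating $I_r+\Psi I_s=0$ three times in $s$, we get
\begin{equation}\label{PDE}
\Omega_r+\Psi\Omega_s+2\Psi_s\Omega+\Psi_{sss}=0.
\end{equation}
This is an identity between rational functions, so it holds everywhere.

Near any nonsingular point of (\ref{planar}), choose a holomorphic first integral $z$ with $dz\neq0$. The function $\{z,s\}$ also satisfies (\ref{PDE}). Hence, $(\Omega-\{z,s\})/z_s^2$ is constant on trajectories and equals a meromorphic function $\Theta(z)$. By the chain rule for the Schwarzian derivative,
\begin{equation}\label{local}
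\{\iota(z),s\}=\Omega\quad\Longleftrightarrow\quad\{\iota,z\}=\Theta(z).
\end{equation}
So, wherever $\Theta$ is holomorphic, there is a local first integral with the Schwarzian derivative $\Omega$. It is a submersion to $\mathbb{CP}^1$, and it is unique up to a M\"obius transformation.

We now expand near the invariant line $s=0$, in the spirit of the method of higher variational equations~\cite{ALMP}. Convenient variables are
\begin{equation*}
m=\frac{B-Ar}{1-r},\qquad y=s(1-s)^{-m-1}.
\end{equation*}
System (\ref{planar}) gives $dm/dv=(B-A)r(1+ms)/(1-r)$ and
\begin{equation*}
(1+ms)\,d\ln\frac{s}{1-s}=\ell\,dm,\qquad \ell(m)=\frac{A}{m-A}+\frac{B}{m-B}.
\end{equation*}
Since $s=y-(m+1)y^2+\dots$, with coefficients polynomial in $m$, we obtain
\begin{equation}\label{ym}
\frac{dy}{dm}=y\left[\ell-\ln(1-s)\right]=\ell y+\sum_{k\geq1}b_ky^{k+1},\qquad b_1=1,\quad b_2=-m-\frac12.
\end{equation}

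Let $\nabla_k=d/dm+k\ell$. We need two facts about rational functions $g(m)$. First, the equation $\nabla_1g=1$ can have a rational solution only if
\begin{equation}\label{R1}
\alpha\in\N,\quad\text{or}\quad\beta\in\N,\quad\text{or}\quad\alpha+\beta\in\Z_{\leq0}.
\end{equation}
Second, the equation $\nabla_2g=m+1/2$ can have a rational solution only if
\begin{equation}\label{CI}
2\alpha\in\N,\quad\text{or}\quad2\beta\in\N,\quad\text{or}\quad2(\alpha+\beta)\in\Z_{\leq1}.
\end{equation}

To prove them, take $k=1$ or $k=2$. If $kA$ or $kB$ is a nonnegative integer, the corresponding condition holds. Otherwise, $g\sim(m-A)^i$ with $i\leq0$ would give $\nabla_kg$ a pole with the coefficient $i+kA\neq0$, and the same is true at $m=B$. The function $g$ has no poles elsewhere, so it is a polynomial of degree $i\geq2$ divisible by $(m-A)(m-B)$. The term of degree $i-1$ in $\nabla_kg$ is proportional to $i+k\sigma$. For $i>k$ it must vanish, which gives the third option in (\ref{R1}) or (\ref{CI}). In the remaining case $i=k=2$, the polynomial
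\begin{equation*}
\nabla_2\left[(m-A)(m-B)\right]=2(1+\sigma)m-\sigma-4AB
\end{equation*}
must vanish at $m=-1/2$. This means $(2\alpha-1)(2\beta-1)=0$, and (\ref{CI}) holds again.

Let us show that \emph{Riccati integrability implies} (\ref{CI}). Suppose that (\ref{CI}) fails. Then (\ref{R1}) fails too, and $2A$ and $2B$ are not both integers. So, for $h=(m-A)^A(m-B)^B$, neither $h$ nor $h^2$ is rational.

The function $\{I,y\}=\Omega s_y^2+\{s,y\}$ is a Laurent series $\sum_k\omega_k(m)y^{k-2}$ with rational coefficients and finitely many negative powers. It satisfies the analogue of (\ref{PDE}) for Eq.~(\ref{ym}), namely,
\begin{equation}\label{rec}
\nabla_k\omega_k+\sum_{j\geq1}(k+j)\,b_j\,\omega_{k-j}+(k^3-k)\,b_k=0,
\end{equation}
where $b_k=0$ for $k\leq0$. Suppose that the first nonzero coefficient is $\omega_N$ with $N\leq1$. Then $\nabla_N\omega_N=0$, so $\omega_N\propto h^{-N}$. This excludes $N=1,-1,-2$. For $N=0$ or $N\leq-3$, Eq.~(\ref{rec}) with $k=N+1$ gives
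\begin{equation*}
\nabla_1\left(\omega_{N+1}/\omega_N\right)=-(N+2)\neq0,
\end{equation*}
which is impossible because (\ref{R1}) fails. Thus, $\omega_k=0$ for all $k\leq1$. Equation~(\ref{rec}) with $k=2$ now reads $\nabla_2\omega_2=6(m+1/2)$, a contradiction.

Applying $\Pi_2$, we also obtain for $\alpha\beta\neq0$
\begin{equation}\label{CII}
2/\alpha\in\N,\quad\text{or}\quad2/\beta\in\N,\quad\text{or}\quad2(1/\alpha+1/\beta)\in\Z_{\leq1}.
\end{equation}

In the rest of the section, we leave out the families of Table~\ref{T1} and assume
\begin{equation}\label{excl}
\alpha,\beta\notin\{1/2,\,1,\,2\},\qquad\alpha+\beta\neq0.
\end{equation}
Then $\sigma\rho\neq0$. Indeed, if $\sigma=0$, we may take $A=-B>0$. Conditions (\ref{CI}) and (\ref{excl}) give $A\in\{3/2,2,5/2,\dots\}$. The number $2(1/\alpha+1/\beta)=4/(1-A^2)$ then equals $-16/5$ or $-4/3$, or lies in $(-1,0)$, so (\ref{CII}) fails. If $\rho=0$, then $\alpha\beta\neq0$, and $\Pi_2$ leads to the case $\sigma=0$.

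\subsection{The existence of an invariant algebraic curve}

System (\ref{planar}) has the fixed point $O$ with
\begin{equation*}
r_*=-\frac BA,\qquad s_*=-\frac{\sigma}{2AB},\qquad 1-s_*=-\frac{\rho}{2AB}.
\end{equation*}
It lies off the invariant lines $r=0$, $s=0$, and $s=1$. The Jacobian matrix $\mathcal{M}$ at $O$ satisfies
\begin{equation}\label{Delta}
\mathcal{M}=\begin{pmatrix}\dfrac{B-A}{2A}&-\dfrac{2B^2}{A}\\[3mm] As_*(1-s_*)&0\end{pmatrix},\qquad
\Delta\equiv\frac{\det\mathcal{M}}{(\operatorname{tr}\mathcal{M})^2}=\frac{2\sigma\rho}{(\alpha-\beta)^2}\neq0.
\end{equation}
This matrix has a nonzero trace and is not proportional to the identity.

We claim that \emph{an invariant algebraic curve passes through $O$}. The proof uses the developing map of a transversely projective foliation (see, for example, Ref.~\cite{CLLPT}).

Let $\Gamma$ be the union of the curve $P=0$ and the polar curve of $\Omega$. If $\Theta$ has a pole at $z_0$, then $\Omega$ is singular or $z_s=0$ along the trajectory $z=z_0$. Since $z_s=0$ implies $P=0$, this trajectory lies in an invariant component of $\Gamma$.

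Suppose that the claim is false. Then some ball $\mathcal{B}\subset\mathbb{C}^2$ centered at $O$ meets no invariant component of $\Gamma$ and contains no other fixed point. The local integrals (\ref{local}) exist at every point of $\mathcal{B}\setminus\{O\}$. This set is simply connected, so they continue to a single-valued submersion $I:\mathcal{B}\setminus\{O\}\to\mathbb{CP}^1$. By Levi's theorem, a meromorphic function on a punctured ball in $\mathbb{C}^2$ extends meromorphically to the center. So, $I=I_1/I_2$ near $O$, with coprime holomorphic $I_1$ and $I_2$.

Outside $O$, the form $I_2\,dI_1-I_1\,dI_2$ has no zeros and is proportional to $Q\,dr-P\,ds$. By Hartogs' theorem, the proportionality factor and its inverse extend holomorphically to $O$. Hence, the linear parts of the two forms at $O$ agree up to a nonzero constant. If $I_1(O)=I_2(O)=0$, this linear part is a multiple of $(s-s_*)dr-(r-r_*)ds$, so $\mathcal{M}$ is proportional to the identity. Otherwise, replacing $I$ by $1/I$ if necessary, we can take $I_2=1$. Then the linear part is closed, so $\operatorname{tr}\mathcal{M}=0$. Both conclusions contradict (\ref{Delta}), and the claim is proved.

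\subsection{Properties of the invariant curve}

Let $\hat f(r,s)=0$ be an irreducible invariant curve through $O$, and let $d$ be the degree of $\hat f$ in $r$. We have $d\geq1$, because the line $s=s_*$ is not invariant. The polynomial $f(\xi,\eta,s)=\xi^d\hat f(\eta/\xi,s)$ is not divisible by $\xi$, $\eta$, $s$, or $1-s$. It divides its own derivative along (\ref{three}), and comparison of degrees gives
\begin{equation}\label{cof}
\dot f=\bigl\{\eta\left[\mu_0(1-s)+\mu_1s\right]+\xi\left[\nu_0(1-s)+\nu_1s\right]\bigr\}f
\end{equation}
with constant $\mu_i$ and $\nu_i$.

On the invariant planes $\xi=0$ and $\eta=0$, Eq.~(\ref{cof}) yields
\begin{equation}\label{pq}
\begin{aligned}
f(0,\eta,s)&\propto\eta^ds^{p_0}(1-s)^{p_1},&\quad \mu_0&=Ap_0,&\quad\mu_1&=-Ap_1,\\
f(\xi,0,s)&\propto\xi^ds^{q_0}(1-s)^{q_1},&\nu_0&=Bq_0,&\nu_1&=-Bq_1.
\end{aligned}
\end{equation}
On the plane $s=0$ and, for $\alpha\beta\neq0$, on the plane $s=1$, it yields
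\begin{equation}\label{s01}
f(\xi,\eta,0)\propto\xi^{\mu_0}\eta^{\nu_0}(\xi-\eta)^{k_0},\qquad
f(\xi,\eta,1)\propto\xi^{\mu_1/\alpha}\eta^{\nu_1/\beta}(\beta\xi-\alpha\eta)^{k_1}.
\end{equation}
All exponents in (\ref{pq}) and (\ref{s01}) are nonnegative integers.

The case $\alpha\beta=0$ can now be excluded. Let $\beta=0$. At $s=1$, Eq.~(\ref{cof}) reads $\alpha\xi\eta f_\xi=(\mu_1\eta+\nu_1\xi)f$, and the highest power of $\xi$ gives $\nu_1=0$. So, $q_1=0$ and $f(\xi,\eta,1)$ contains the monomial $\xi^d$. It follows that $\alpha d=\mu_1=(1-\alpha)p_1$, hence $0<\alpha<1$. Then (\ref{CI}) gives $\alpha=1/2$, contrary to (\ref{excl}).

Thus, $\alpha\beta\neq0$, and
\begin{equation}\label{deg}
d=k_0+(\alpha-1)p_0+(\beta-1)q_0=k_1+(1/\alpha-1)p_1+(1/\beta-1)q_1,
\end{equation}
where every summand is a nonnegative integer. In particular, $p_0=0$ unless $\alpha>1$, and $p_1=0$ unless $0<\alpha<1$. The same holds for $q_0$, $q_1$, and $\beta$. Moreover,
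\begin{equation}\label{triv}
p_0=p_1=q_0=q_1=0\quad\Longrightarrow\quad d\neq1.
\end{equation}
Otherwise, $f$ would be independent of $s$ by (\ref{pq}), and proportional to both $\xi-\eta$ and $\beta\xi-\alpha\eta$.

Next, we use the point $O$. We have $d\hat f/dv=L\hat f$, where
\begin{equation*}
L=Ar\left[p_0(1-s)-p_1s\right]+B\left[q_0(1-s)-q_1s\right]-d\cdot r(1+As).
\end{equation*}
The real number $w=L(O)/\operatorname{tr}\mathcal{M}$ is invariant under $\Pi_2$. Substituting $r_*$ and $s_*$ and using (\ref{deg}), we find
\begin{equation}\label{w}
w=d+\frac{(p_0-q_0)\rho-(p_1-q_1)\sigma}{\beta-\alpha}=k_0-\sigma\gamma,\qquad
\gamma=\frac{\alpha p_0+p_1-\beta q_0-q_1}{\beta-\alpha}.
\end{equation}

The eigenvalues $\theta_1$, $\theta_2$ of $\mathcal{M}/\operatorname{tr}\mathcal{M}$ are the roots of $\theta(1-\theta)=\Delta$. The lowest homogeneous part of $\hat f$ at $O$ is an eigenfunction of the linearized vector field. So, $w=n_1\theta_1+n_2\theta_2$ with nonnegative integers $n_1$, $n_2$, not both zero. If $\Delta>0$, this gives $w>0$.

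If $\Delta<0$ or $\Delta>1/4$, the ratio $\theta_1/\theta_2$ is not a positive real number. By the classical Briot--Bouquet theorem, exactly two local analytic invariant curves pass through such a point, and they are smooth and tangent to the eigenvectors (see Ref.~\cite{IY}). The irreducible polynomial $\hat f$ has no multiple local branches, so $w\in\{\theta_1,\theta_2,1\}$. Since $w$ is real, we conclude that
\begin{equation}\label{wO}
w\neq0;\qquad w<0\ \Longrightarrow\ w(1-w)=\Delta;\qquad \Delta>1/4\ \Longrightarrow\ w=1.
\end{equation}

One more relation comes from the line $s=0$. Put $\mu=\alpha p_0+p_1$ and $\nu=\beta q_0+q_1$. By Eqs.~(\ref{three}) and (\ref{cof}), the function
\begin{equation*}
\mathcal{J}=\xi^{p_0+p_1}\eta^{q_0+q_1}f\,\e^{-\mu u-\nu v}\propto\xi^{p_0+p_1}\eta^{q_0+q_1}f\,W_1^{\gamma}W_2^{-\mu-\alpha\gamma}
\end{equation*}
is conserved. At fixed $s$, it is homogeneous in $\xi$ and $\eta$ of degree $k_0-\sigma\gamma=w$. Hence,
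\begin{equation*}
\mathcal{J}=(\xi-\eta)^w\,y^\gamma\,\Phi_0(m)\left[1+g(m)y+O(y^2)\right]
\end{equation*}
with a rational $g$. Along solutions, $d\ln(\xi-\eta)/dm=-s/(1+ms)=-y+O(y^2)$. The terms linear in $y$ in $d\ln\mathcal{J}/dm=0$ give $\nabla_1g=w-\gamma$. Therefore,
\begin{equation}\label{star}
\text{if (\ref{R1}) fails for }(\alpha,\beta),\text{ then }w=\gamma\text{ and }k_0=(\alpha+\beta-1)w.
\end{equation}
The transformation $\Pi_2$ exchanges the indices $0$ and $1$. So,
\begin{equation}\label{star2}
\text{if (\ref{R1}) fails for }(1/\alpha,1/\beta),\text{ then }w=\gamma'\text{ and }k_1=(1/\alpha+1/\beta-1)w,
\end{equation}
where $\gamma'=(p_1/\alpha+p_0-q_1/\beta-q_0)/(1/\beta-1/\alpha)$.

\subsection{The possible values of the parameters}

Up to $\Pi_1$ and $\Pi_2$, there are four regions.

\begin{enumerate}
\item Let $\alpha<0$ and $\beta<0$. All $p_i$ and $q_i$ vanish, so $w=d$. Both $-\sigma$ and $-\rho$ exceed $|\alpha-\beta|$, so $\Delta>2$. Then $d=1$ by (\ref{wO}), contrary to (\ref{triv}).

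\item Let $\alpha>1$ and $\beta>1$. Condition (\ref{CII}) gives $1/\alpha+1/\beta=1/2$. Since $p_1=q_1=0$, Eqs.~(\ref{deg}) and (\ref{star2}) give $w=-2d$. For $\Sigma=\alpha+\beta=\alpha\beta/2$, we have $\Delta=-6(\Sigma-2)/(\Sigma-8)$. The relation $w(1-w)=\Delta$ becomes
\begin{equation}\label{Sigma}
(2d^2+d-3)(\Sigma-8)=18,
\end{equation}
so $d\geq2$ and $\Sigma>8$. By (\ref{CI}) and $\Pi_1$, we can put $\alpha=i/2$ with an integer $i\geq5$, $i\neq8$. Then $\Sigma-8=(i-8)^2/(2i-8)$, and
\begin{equation*}
2d^2+d-3=\frac{36(i-4)}{(i-8)^2}.
\end{equation*}
The left-hand side takes the values $7,18,33,52,75,102,133,168,207,\dots$ For $i=5,6,7,9,\dots,15$, the right-hand side equals $4$, $18$, $108$, $180$, $54$, $28$, $18$, $324/25$, $10$, $396/49$. For $i\geq16$, it is less than $7$. So, $i=6$ or $i=12$, and $\{\alpha,\beta\}=\{3,6\}$.

\item Let $\alpha>1>\beta>0$. Among the $p_i$ and $q_i$, only $p=p_0$ and $q=q_1$ can be nonzero.

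Suppose that $\alpha\notin\N$. Since $k_0\geq0$ and $w\neq0$, relation (\ref{star}) gives $w=(q-\alpha p)/(\alpha-\beta)>0$. Then $q>p$ and $\gamma'<0$, so the conclusion of (\ref{star2}) is false. Hence, $1/\beta\in\N$, and $\beta\leq1/3$ by (\ref{excl}). It follows that $k_0=(\alpha+\beta-1)w<q-\alpha p$. The first equality in (\ref{deg}) gives $d<q-p$, whereas the second gives $d\geq2q$, a contradiction.

So, $\alpha$ is an integer, $\alpha\geq3$. The composition of $\Pi_1$ and $\Pi_2$ shows that the same is true of $1/\beta$. The numbers $x_1=1/(\alpha-1)$ and $x_2=\beta/(1-\beta)$ lie in $(0,1/2]$, and
\begin{equation*}
\frac{\rho}{\alpha-\beta}=\frac{1+x_1-x_2}{1+x_1+x_2},\quad
\frac{\sigma}{\alpha-\beta}=\frac{1-x_1+x_2}{1+x_1+x_2},\quad
\Delta=\frac{2\left[1-(x_1-x_2)^2\right]}{(1+x_1+x_2)^2}\geq\frac38.
\end{equation*}
Thus, $w=1$. By (\ref{deg}), $p\leq x_1d$ and $q\leq x_2d$. So, $d\geq2$ by (\ref{triv}), and Eq.~(\ref{w}) gives
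\begin{equation*}
1+x_1+x_2\geq d\left[1-(x_1-x_2)^2\right]\geq2-2(x_1-x_2)^2.
\end{equation*}
If $x_1\neq x_2$, then $x_1+x_2+2(x_1-x_2)^2<x_1+x_2+|x_1-x_2|\leq1$, which contradicts this inequality. Hence, $x_1=x_2=1/2$, and $(\alpha,\beta)=(3,1/3)$.

\item Let $\alpha>1$ and $\beta<0$. Only $p=p_0$ can be nonzero, and $d=k_1$. Conditions (\ref{CII}) and (\ref{excl}) give $1/\alpha+1/\beta=-j/2$, where $j=-1$ or $j\in\N$. For $j=-1$, the derivation of (\ref{Sigma}) applies and gives $\Sigma>8$, whereas $\Sigma=\alpha\beta/2<0$. So, $j\in\N$, and
\begin{equation}\label{reg4}
\begin{gathered}
\beta=-\frac{2\alpha}{2+j\alpha},\qquad \alpha+\beta=\frac{j\alpha^2}{2+j\alpha}>0,\qquad w=k_0+p\,\delta,\qquad \Delta=\frac{2(j+4)}{4+j\alpha}\,\delta,\\
\delta\equiv\frac{\alpha\sigma}{\alpha-\beta}=\frac{j\alpha(\alpha-2)-4}{4+j\alpha}=\alpha-2-\frac{4(\alpha-1)}{4+j\alpha}.
\end{gathered}
\end{equation}

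\begin{enumerate}
\item Let $\alpha\notin\N$. By (\ref{star}) and (\ref{wO}), $w=-\alpha p/(\alpha-\beta)<0$. So, $p\geq1$, and $\alpha$ is rational because $(\alpha-1)p\in\Z$. Also, $k_0\geq0$ requires $\alpha+\beta\leq1$, that is, $j\alpha(\alpha-1)\leq2$.

Condition (\ref{CI}) leaves two options. The first is $\alpha+\beta=1/2$, which forces $j=1$ and the irrational value $\alpha=(1+\sqrt{17})/4$. The second is $\alpha=3/2$ with $j=1$ or $j=2$. Then $p$ is even, $w<-p/2\leq-1$, and $\Delta=w(1-w)<-2$. But (\ref{reg4}) gives $\Delta=-190/121$ or $\Delta=-66/49$. Both options are excluded.

\item Let $\alpha\geq3$ be an integer and let $j$ be odd. By (\ref{star2}), $w=-2d/(j+2)<0$, so $\Delta=w(1-w)<0$. This requires $\alpha=3$ and $j=1$, when $\Delta=-10/49$. However, $w\leq-2/3$ gives $w(1-w)\leq-10/9$, a contradiction.

\item Let $\alpha\geq3$ be an integer and let $j$ be even. The pair $\alpha=3$, $j=2$ is the point $(3,-3/4)$. For the other pairs, we use that $\delta$ increases with $j$. If $\alpha=3$ and $j\geq4$, then $1/2\leq\delta<1$. If $\alpha\geq4$, then
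\begin{equation*}
\delta\geq\frac{\alpha^2-2\alpha-2}{\alpha+2}\geq\frac{\alpha}{4}.
\end{equation*}
In both cases, $\Delta>2\delta/\alpha\geq1/3$, so $w=k_0+p\,\delta=1$. The value $p=0$ contradicts (\ref{triv}). Hence, $k_0=0$ and $\delta=1/p$. This happens only for $\alpha=3$, $j=4$ and for $\alpha=4$, $j=2$, which are the points $(3,-3/7)$ and $(4,-4/5)$.
\end{enumerate}
\end{enumerate}

The five surviving points are exactly the isolated entries of Table~\ref{T1}. Applying $\Pi_1$ and $\Pi_2$ and using (\ref{ab}), we arrive at the main result.

\medskip
\noindent\textbf{Theorem.} \emph{For model (\ref{SE}) with real $\kappa\neq0$ and $\lambda$, and for either sign of $\varepsilon_\psi$ and of $V_0$, the following statements are equivalent:
\begin{enumerate}
\item[(i)] the model is integrable in quadratures;
\item[(ii)] the model is Riccati integrable;
\item[(iii)] $\hat\lambda=0$, or $\hat\lambda+c\hat\kappa=\pm1$ with $c\in\{1/2,1,2\}$, or $\pm(\hat\kappa,\hat\lambda)$ is one of the nine pairs
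\begin{equation}\label{points}
\begin{gathered}
\left(\tfrac23,-3\right),\quad\left(12,-3\right),\quad\left(\tfrac34,-\tfrac54\right),\quad
\left(\tfrac{8}{15},-\tfrac35\right),\quad\left(\tfrac65,\tfrac35\right),\\
\left(\tfrac{7}{12},-\tfrac34\right),\quad\left(\tfrac34,\tfrac34\right),\quad
\left(\tfrac{5}{12},-\tfrac23\right),\quad\left(\tfrac43,\tfrac23\right).
\end{gathered}
\end{equation}
\end{enumerate}}

By the argument that led to (\ref{quadr}), the models outside this list also have no nonconstant integral $J\e^{-\mu u-\nu v}$ with a polynomial $J$ of any degree.

\section{The integrable models in the Jordan frame}

\subsection{The $R^n$ model with a scalar field}

Let us consider the action
\begin{equation}\label{SF}
S_F=\int d^4x\sqrt{-\tilde g}\left[F(\tilde R)-\frac{\varepsilon_\psi}{2}\tilde g^{\mu\nu}\partial_\mu\psi\,\partial_\nu\psi\right],\qquad F=F_0|\tilde R|^n,\quad n\neq0,1,
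\end{equation}
in a region where $\tilde R\neq0$. We may assume $F'>0$, because a change of the overall sign of the action only reverses $F_0$ and $\varepsilon_\psi$. The transformation $\tilde g_{\mu\nu}=Kg_{\mu\nu}$ with
\begin{equation*}
K=\frac{\Mp^2}{2F'}=\e^{-\sqrt{2/3}\,\phi/\Mp}
\end{equation*}
leads to action (\ref{SE}) with $V=(n-1)K^2F$. Therefore,
\begin{equation}\label{Rn}
\hat\kappa=-\frac13,\qquad\hat\lambda=\frac{2-n}{3(n-1)},\qquad\alpha=\frac{2n-1}{n-1},\qquad\beta=\frac{5-4n}{n-1}.
\end{equation}

All points (\ref{points}) have $|\hat\kappa|>1/3$, so only the lines contribute. The equation $\alpha=2$ has no solution, and $\alpha=1$ gives $n=0$. Each of the other five lines gives one value of $n$. We conclude that \emph{model (\ref{SF}) is integrable, in either of the two senses, if and only if}
\begin{equation}\label{five}
n\in\left\{\frac13,\ \frac76,\ \frac65,\ \frac{11}{9},\ 2\right\}.
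\end{equation}

The Jordan frame scale factor $\tilde a$ and cosmic time $\tilde t$ are given by $\tilde a=1/Y$ and $d\tilde t=\tilde a^3dT$, and $F'=\Mp^2XY/2$. Formulae (\ref{s1})--(\ref{s3}) yield the general solutions in Table~\ref{T2}. The first line reproduces the case solved in Ref.~\cite{Clifton}.

\begin{table}[ht]
\centering
\caption{General solutions of the $R^n$ model in terms of the parameter $X$.}\label{T2}
\smallskip
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|c|c|c|c|}
\hline
$n$&$(\alpha,\beta)$&$G$&$1/\tilde a$&$\pm d\tilde t/dX$\\
\hline
$6/5$&$(7,1)$&$C_1^2$&$C_2+\left(c_2X+c_1X^7/7\right)/G$&$\tilde a^3/\sqrt G$\\
$7/6$&$(8,2)$&$C_1+c_1X^8/4$&$\sqrt G\left(C_2+c_2\int G^{-3/2}dX\right)$&$\tilde a^3/\sqrt G$\\
$11/9$&$(13/2,1/2)$&$C_1+c_2X$&$G\left(C_2+\frac{c_1}{2}\int X^{11/2}G^{-3/2}dX\right)^2$&$\tilde a^{5/2}/\sqrt G$\\
\hline
\end{tabular}
\end{table}

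For $n=1/3$, we have $(\alpha,\beta)=(1/2,-11/2)$, and (\ref{s3}) applies after the transformation $\Pi_1$. The Hubble parameter $H_J=-Y^2Y_T$ is then an algebraic function of the scale factor:
\begin{equation}
\frac{1}{H_J}=\pm\,\tilde a^2\left[C_2-\frac{c_1}{2}\int\frac{\tilde a^6\,d\tilde a}{(C_1\tilde a+c_2)^{3/2}}\right].
\end{equation}
The general solution for $n=2$, including the solutions on which $\tilde R$ changes sign, is given in Ref.~\cite{IV}.

\subsection{Induced gravity with a scalar field}

Let us replace $F(\tilde R)$ in (\ref{SF}) by $\zeta\chi^2\tilde R/2-(\nabla\chi)^2/2-V_1\chi^l$, where $\chi>0$, $\zeta>0$, and $V_1\neq0$. In the Einstein frame, $\phi=\Mp\sqrt{6+1/\zeta}\,\ln\chi$, $K\propto\chi^{-2}$, and $V\propto\chi^{l-4}$. Hence,
\begin{equation*}
\alpha+\beta=l-4,\qquad|\alpha-\beta|=2/|\hat\kappa|=\sqrt{36+6/\zeta}.
\end{equation*}
Here $|\hat\kappa|<1/3$, so the points (\ref{points}) are again absent. The model is integrable if and only if
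\begin{equation}
l=4\qquad\text{or}\qquad l=l_0\pm\sqrt{36+6/\zeta},\quad l_0\in\{5,6,8\}.
\end{equation}
Thus, the quartic potential of Ref.~\cite{IV} is the only monomial potential that is integrable for every coupling $\zeta$.

\section{Conclusion}

We have determined all integrable two-field chiral cosmological models with an exponential potential and an exponential kinetic function. The model with a cosmological constant is one of seven integrable lines in the plane of exponents. There are also eighteen isolated points, where the additional integral has degree four or six in the velocities. Allowing Riccati first integrals adds no further case.

For $R^n$ gravity with a massless standard or phantom scalar field, the integrable powers are the five numbers (\ref{five}). In particular, $R^2$ gravity is the only integrable model with an integer power $n\neq0,1$.

The proof depends only on the form of Eqs.~(\ref{uv}), so it applies to any other cosmological model that reduces to them with $\alpha\neq\beta$. It does not cover spatial curvature or anisotropy. Each of these adds a third term to $W$, and the reduced system is then no longer planar.

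\end{document}
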